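\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\br}{\mathfrak{b}}
\newcommand{\clbr}{\hat{\br}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\title{The Morton--Franks--Williams inequality is the only\\ low order obstruction for closed $n$-braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dasbach and Lin proved that an $n$-trivial closed $n$-braid has negative Bennequin number. We extend their theorem from the unknot to every knot and prove a converse. For $k\le n+n/400$, a knot has the same Vassiliev invariants up to order $k$ as a closed $n$-braid with exponent sum $e$ if and only if its Homfly polynomial satisfies the Morton--Franks--Williams inequality up to order $k$. For $k=2n\ge 6$ this is false.
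\end{abstract}

\section{Introduction}

Two knots are \emph{$k$-equivalent} if all Vassiliev invariants of order at most $k$, with values in any abelian group, agree on them. A knot is \emph{$k$-trivial} if it is $k$-equivalent to the unknot. We ask which $k$-equivalence classes contain a closed $n$-braid, and which exponent sums $e$ such braids can have.

Bennequin \cite{Be} showed that the number $\beta_t=e-n$ is negative for every braid that closes to the unknot. Morton \cite{Mo} and Franks and Williams \cite{FW} bounded $\beta_t$ for all knots in terms of the Homfly polynomial $P$. Dasbach and Lin \cite{DL} found that Bennequin's inequality needs only finite type information: an $n$-trivial closed $n$-braid has $|e|<n$. Their proof rewrites the Morton--Franks--Williams (MFW) inequality as a sequence of relations among Vassiliev invariants, the first of which has order $n$.

We show that in orders $k\le n+n/400$ these relations are the only restrictions, for every knot and including all torsion invariants (Theorem~\ref{main}). This determines all exponent sums, and hence all Bennequin numbers, of the closed $n$-braids that are $k$-equivalent to a given knot $K$. For $k<n$ every $e$ of the right parity occurs. For $k=n$ the possible $e$ correspond to the integer roots of an explicit polynomial of degree $n$; the theorem of \cite{DL} is one implication of this for the unknot. Once $k-n$ reaches a constant depending only on $K$, they are exactly those allowed by the MFW inequality for $K$. This holds even if that inequality is not sharp for $K$ itself.

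The range is optimal up to a constant factor, since the statement fails at $k=2n$ (Theorem~\ref{fail}). We do not know whether it holds for all $k<2n$.

The closest earlier results concern $k+1$ strands in order $k$. Ng and Stanford \cite{NS,St} realize every $(k-1)$-trivial knot, up to $k$-equivalence, by a commutator of pure braids on $k+1$ strands. The case $k<n$ of our theorem follows quickly from their work. Stoimenow \cite{Sto} showed that an invariant of order $k$ is determined by its values on knots of braid index at most $k+1$. The new part of our theorem is the realization with $k\ge n$. Its proof is diagrammatic. It borrows the braid index of a chord diagram from Birman and Trapp \cite{BT}, the operator $t$ from Vogel \cite{Vo}, and chord slides from Bar-Natan and Garoufalidis \cite{BG}.

\section{Truncating the Morton--Franks--Williams inequality}

We use the skein relation $v^{-1}P(L_+)-vP(L_-)=zP(L_0)$, with $P=1$ on the unknot. For a knot we write $P(K)=\sum_{g\ge0}p_g(v^2)z^{2g}$. Throughout,
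\[ n\ge2,\qquad e\equiv n-1 \pmod 2,\qquad s=(e-n+1)/2 . \]
The MFW inequality says that a closed $n$-braid $K$ with exponent sum $e$ satisfies
\begin{equation}\label{mfw}
e-n+1\le \min\deg_vP(K),\qquad \max\deg_vP(K)\le e+n-1 .
\end{equation}
Following \cite{DL}, we substitute $v^2=1-\mu z$ and put
\[ \Gamma_s(K)=(1-\mu z)^{-s}P(K)\in\Z[\mu][[z]] . \]
The coefficient of $z^j$ is a Vassiliev invariant of order at most $j$. If $K=\clbr$ for some $\br\in B_n$ with exponent sum $e$, then $\Gamma_s(K)$ is the polynomial $\Gamma(\br)$ of \cite[Section 2]{DL}. That polynomial is defined for all $\br\in B_n$, has degree less than $n$ in $\mu$, and satisfies
\begin{equation}\label{skein}
\Gamma(\br\sigma_i\br')-\Gamma(\br\sigma_i^{-1}\br')=z\,\Gamma(\br\br'),\qquad \Gamma(\br)|_{z=0}=\mu^{(\text{components of }\clbr)-1}.
\end{equation}

We say that $K$ satisfies \emph{condition $H(n,e,k)$} if for every $j\le k$ the coefficient of $z^j$ in $\Gamma_s(K)$ has degree less than $n$ in $\mu$. Let $N_g$ be the number of terms of $p_g$, and put
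\[ r(K)=\max\{2g+N_g-1 : p_g\ne0\}. \]

\begin{proposition}\label{cond}
\begin{enumerate}
\item If $K$ is $k$-equivalent to a closed $n$-braid with exponent sum $e$, then $H(n,e,k)$ holds.
\item For $k<n$ the condition is empty. If $p_0(v^2)=\sum_i a_iv^{2i}$, then $H(n,e,n)$ is the equation
\begin{equation}\label{root}
\sum_i a_i\binom{i-s}{n}=0 .
\end{equation}
\item For $k\ge n+r(K)$, condition $H(n,e,k)$ is equivalent to \eqref{mfw}.
\end{enumerate}
\end{proposition}

\begin{proof}
The first part is immediate. With $w=\mu z$, the condition says that the coefficient of $w^a$ in $(1-w)^{-s}p_g(1-w)$ vanishes for $n\le a\le k-2g$. This gives the second part.

For the third, the condition provides polynomials $q_g$ of degree less than $n$ such that $y^{-s}p_g(y)-q_g(y)$ vanishes at $y=1$ to order at least $k-2g+1\ge n+N_g$. This Laurent polynomial has at most $n+N_g$ terms, so it is zero by the Vandermonde determinant. Thus every $y^{-s}p_g(y)$ is a polynomial of degree less than $n$, which is \eqref{mfw}. The converse is clear.
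\end{proof}

\begin{corollary}
If a closed $n$-braid is $(n+r(K))$-equivalent to $K$, then its Bennequin number is less than $\min\deg_vP(K)$.
\end{corollary}

For the unknot $r(K)=0$, and this is the theorem of \cite{DL}.

\section{Closed $n$-braids in a given $k$-equivalence class}

\begin{theorem}\label{main}
Let $k\le n+n/400$. A knot is $k$-equivalent to a closed $n$-braid with exponent sum $e$ if and only if it satisfies $H(n,e,k)$.
\end{theorem}

By Proposition~\ref{cond} we get:

\begin{corollary}
Let $E$ be the set of exponent sums of the closed $n$-braids that are $k$-equivalent to $K$.
\begin{enumerate}
\item If $k<n$, then $E$ contains every $e\equiv n-1\pmod 2$. In particular, there are $(n-1)$-trivial closed $n$-braids with arbitrarily large Bennequin number.
\item If $k=n$, then $E$ consists of the numbers $2s+n-1$, where $s$ is an integer root of \eqref{root}. Since $\sum a_i=1$, there are at most $n$ of them.
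\item If $n+r(K)\le k\le n+n/400$, then $E$ consists of all $e\equiv n-1\pmod 2$ that satisfy \eqref{mfw}.
\end{enumerate}
\end{corollary}

We first translate the theorem into diagrams. A \emph{skeleton} $\Sigma$ is an oriented circle or a finite disjoint union of oriented intervals. Let $\A(\Sigma)$ be the group of integer combinations of chord diagrams on $\Sigma$ modulo the 4T relation. Unitrivalent forests with their legs on $\Sigma$ define elements of $\A(\Sigma)$ through the STU relation, and they satisfy AS and IHX \cite{BN}. A tree of degree $k$ has $k+1$ legs. Let $\T_k\subset\A(S^1)$ be the span of these trees.

Subdivide $\Sigma$ into $m$ intervals, called \emph{strands}. Let $t_{ab}$ be a chord between two different strands $a$ and $b$, and multiply diagrams by stacking. A \emph{Lie element} is a homogeneous element of the Lie ring generated by the $t_{ab}$. If its degree is $k$, its \emph{defect} is $k+1-m$. Let $F^\delta(\Sigma)\subset\A(\Sigma)$ be spanned by the Lie elements of defect at least $\delta$, over all subdivisions. Let $F^\delta_k$ be the part of degree $k$ of $F^\delta(S^1)$. Since empty strands can be added, $F_k^{k+1-n}$ is the image of the Lie elements of degree $k$ on $n$ strands.

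A tree whose legs lie on separate strands $0,\dots,k$ is a Lie monomial in the $t_{0i}$, of defect $0$. Conversely, STU writes a bracket of trees as a sum of trees. So $F^\delta_k\subset\T_k$, with equality for $\delta\le0$.

Smoothing all chords of a diagram $D$ on the circle, respecting the orientation, gives $f(D)$ circles, the \emph{faces} of $D$. We extend $\Lambda(D)=\mu^{f(D)-1}$ linearly to $\A(S^1)$.

\begin{theorem}\label{alg}
Let $2\le k\le n+n/400$ and $X\in\T_k$. Then $X\in F_k^{k+1-n}$ if and only if $\Lambda(X)$ has degree less than $n$.
\end{theorem}

This is proved in the next two sections. To deduce Theorem~\ref{main} we use two known results. Here $\gamma_jPB_m$ is the $j$-th term of the lower central series of the pure braid group.
\begin{itemize}
\item The $j$-equivalence classes form an abelian group under connected sum, and the class $\nu_j(K)$ is a Vassiliev invariant of order at most $j$ \cite{Gu,NS,Ha,St}.
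\item Every $(j-1)$-trivial knot is $j$-equivalent to the closure of $\xi\sigma_j^{-1}\cdots\sigma_1^{-1}$ for some $\xi\in\gamma_jPB_{j+1}$ (\cite[Theorem 1.11]{NS}, \cite[Theorem 1.49]{St}).
\end{itemize}

Let $\br\in B_m$ close to a knot, and number the strands in the order in which the knot visits them. Write $\xi\in\gamma_jPB_m$ as a product of $j$-fold commutators of the standard generators $A_{ab}$ and their inverses. Replacing commutators by brackets and $A_{ab}^{\pm1}$ by $\pm t_{ab}$ gives a Lie element $X$ of degree $j$, and every such element arises in this way. Modulo the $(j+1)$-st power of the augmentation ideal, $\xi-1$ is the same Lie polynomial in the $A_{ab}-1$, each of which is a braid with one double point. So an invariant $V$ of order at most $j$, with weight system $W_V$, satisfies
\begin{equation}\label{change}
V(\widehat{\xi\br})-V(\clbr)=W_V(X).
\end{equation}
For $j\ge2$ the exponent sum of $\xi$ is zero. If moreover $\clbr$ is the unknot, then \eqref{skein} gives
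\begin{equation}\label{lead}
P(\widehat{\xi\br})=1+\Lambda(X)z^j+O(z^{j+1}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K$ satisfy $H(n,e,k)$. All knots are $1$-equivalent, so we start with $\br=\sigma_1^{e-n+2}\sigma_2\cdots\sigma_{n-1}$. Suppose that $\br\in B_n$ has exponent sum $e$ and that $\clbr$ is $(j-1)$-equivalent to $K$, where $2\le j\le k$.

Then $K$ is $j$-equivalent to $\clbr\,\#\,K'$, where $K'$ is the closure of $\xi\sigma_j^{-1}\cdots\sigma_1^{-1}$ with $\xi\in\gamma_jPB_{j+1}$. Let $X\in\T_j$ belong to $\xi$. By \eqref{change} and \eqref{lead},
\[ \nu_j(K)=\nu_j(\clbr)+W_{\nu_j}(X),\qquad \Gamma_s(K)=\Gamma(\br)+\Lambda(X)z^j+O(z^{j+1}). \]
Hence $\Lambda(X)$ has degree less than $n$. By Theorem~\ref{alg}, $X$ also belongs to some $\xi'\in\gamma_jPB_n$. The braid $\xi'\br$ has exponent sum $e$, and by \eqref{change} its closure is $j$-equivalent to $K$.
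\end{proof}

\section{Trees modulo Lie elements on $n$ strands}

Let $A$ and $B$ be Lie elements of defects $\alpha$ and $\beta$ on disjoint sets of strands. A \emph{placement} lines up all these strands to form a subdivision of a skeleton $\Sigma$, and so defines an element of $\A(\Sigma)$. A \emph{corner} is a pair of consecutive strands in one component of $\Sigma$, one from $A$ and one from $B$. It has type $AB$ or $BA$, and we \emph{flip} it by exchanging its strands.

Flipping $j\ge1$ corners of the same type changes the element by $\pm[A,B]$, where the bracket is formed after fusing each of these corners into one strand. Therefore:
\begin{equation}\label{flip}
\text{the change is a Lie element of defect }\alpha+\beta+j-1 .
\end{equation}

\begin{lemma}\label{corner}
Suppose that two placements agree outside an interval $R$, and that inside $R$ they are two shuffles of the same two sequences of strands. Let $j\ge0$. Their difference lies in $F^{\alpha+\beta+j}(\Sigma)$ if one of the following holds.
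\begin{enumerate}
\item[(a)] There are $2j$ disjoint corners outside $R$.
\item[(b)] There are $j$ disjoint runs of strands $AABB$ outside $R$, and both placements have a corner of type $AB$ inside $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply \eqref{flip} modulo $F^{\alpha+\beta+j}$.

(a) We may assume that the placements differ by one flip in $R$. This gives $2j+1$ disjoint corners. In either placement at least $j+1$ of them have the same type, and flipping all those of the majority type makes all types equal. The two placements with all types equal differ by flipping $2j+1$ corners.

(b) In each placement flip one corner $AB$ in $R$ together with the middle corners of the runs. The runs become $ABAB$, and (a) applies.
\end{proof}

By linearity the lemma also holds for $A\in F^\alpha(\Sigma_A)$ and $B\in F^\beta(\Sigma_B)$, with the intervals of $\Sigma_A$ and $\Sigma_B$ in place of strands, because every interval contains at least one strand.

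The next lemma reduces Theorem~\ref{alg} to counting generators.

\begin{lemma}\label{rank}
Let $k\ge n$ and $M=k+1-n$. If $\T_k/F^M_k$ is generated by $\lceil M/2\rceil$ elements, then Theorem~\ref{alg} holds for $k$ and $n$.
\end{lemma}

\begin{proof}
Read a word in the $t_{ab}$ on $m$ strands as a product of transpositions. Its faces are the cycles of this product composed with the cyclic shift of the strands. So there are at most $m$ faces, and $\Lambda$ has degree less than $n$ on $F_k^M$. The coefficients of $\mu^{k-2g}$ for $0\le2g<M$ therefore define a homomorphism $\T_k/F_k^M\to\Z^{\lceil M/2\rceil}$. It suffices to show that its image has full rank, for then it is injective.

On $m=k+1-2g\ge3$ strands consider the element of degree $k$
\[ Z_g=[t_{m-1,m},[\dots,[t_{34},\ad(t_{12})^{2g+1}t_{23}]\dots]] . \]
A transposition $\tau$ satisfies $\ad(\tau)^3=4\ad(\tau)$. So in $\Z[S_m]$ the element $Z_g$ becomes $4^g$ times a signed sum of the $2^{m-2}$ Coxeter elements. Exactly one of these gives $m$ faces. Thus $\Lambda(Z_g)$ has degree exactly $k-2g$.
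\end{proof}

To \emph{fork} a leg is to end it in a new trivalent vertex with two adjacent legs, the \emph{prongs}. We orient the vertex so that, by STU, the result is the diagram with an isolated chord added, minus the diagram with a short chord added around the leg. Up to normalization this is Vogel's $t$. For a chord $y$ of $D$, let $D_y^{\parallel}$ and $D_y^\times$ be obtained by replacing $y$ with two neighbouring parallel, respectively crossing, chords.

\begin{lemma}\label{fork}
\begin{enumerate}
\item Forking either end of $y$ gives $D_y^\parallel-D_y^\times$.
\item A forked leg obeys STU like a single leg.
\item In a forest, forking any leg of a given tree yields the same element of $\A(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is STU at the other end of $y$. For the second, moving a leg across both prongs gives two terms, which add up by IHX to the term where the leg is attached to the stem. For the third, let $a,b$ be legs of one tree. Apply STU at $a$, keeping the fork on the branch that leads to $b$. This shortens the path from the fork to $b$. By induction we reach a chord, where the first part applies.
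\end{proof}

We write $c^rT$ for a tree $T$ that has been forked $r$ times.

By IHX, every tree is a combination of \emph{caterpillars} with two prescribed end legs. In a caterpillar all other legs, the \emph{hairs}, are attached directly to the path between the end legs. Applying STU at a hair $h$, which we call \emph{cutting at $h$}, gives the difference of two placements of two trees. Two adjacent legs that lie on different sides of $h$ in the caterpillar form a corner.

\begin{proposition}\label{one}
For every $k\ge2$ the group $\T_k/F^1_k$ is cyclic.
\end{proposition}

\begin{proof}
Number the legs $1,\dots,k+1$ along the circle, and use caterpillars with end legs $1$ and $2$. If two hairs $i$ and $i+1$ are not neighbours on the path, cut at a hair between them. The corners $(1,2)$ and $(i,i+1)$ put the tree into $F^1_k$ by Lemma~\ref{corner}(a).

Two caterpillars remain. Starting from leg $1$, their hairs are in the order $k+1,\dots,3$ or $3,\dots,k+1$. For $k=2$ they coincide. For $k\ge4$, cutting the second at hair $4$ gives the corners $(2,3)$ and $(k+1,1)$, so it lies in $F_k^1$. For $k=3$, IHX expresses the second through two planar trees. These are forked tripods, and so they equal the first caterpillar up to sign.
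\end{proof}

Theorem~\ref{alg} is trivial for $k<n$, and it is now proved for $k=n$.

\section{Orders greater than $n$}

If $n<k\le n+n/400$, then $n\ge400$ and $M=k+1-n\le n/200$. By Lemma~\ref{rank}, the following proposition completes the proof of Theorem~\ref{alg}.

\begin{proposition}\label{stable}
If $M\ge1$ and $k\ge172M$, then $\T_k/F_k^M$ is generated by $\lceil M/2\rceil$ elements.
\end{proposition}

We fix such $M$ and $k$. First we show that most of the degree of a tree can be put into forks. We then spend the forks to pass from trees to chord diagrams, which we can classify.

\begin{lemma}\label{divide}
The group $\T_k/F^M_k$ is generated by the elements $c^{k-15M}T$, where $T$ is a tree of degree $15M$.
\end{lemma}

\begin{proof}
Let $T$ be a tree on a union of intervals $\Sigma$. Suppose that $q$ of the intervals, the \emph{blocks}, carry five legs each, and that every other interval carries one leg. Let $C$ be the span of the trees with legs at the same points as $T$ that have a fork inside a block. We claim that
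\begin{equation}\label{blocks}
T\in C+F^{\lceil q/3\rceil}(\Sigma).
\end{equation}
This is clear for $q=0$. Otherwise number the legs of one block $1,\dots,5$. We may assume that $T$ is a caterpillar with end legs $1$ and $2$. If $3,4,5$ are consecutive on the path, in this or the opposite order, we exchange $4$ and $5$ on the path. By IHX this changes $T$ by an element of $C$. So we may assume that some hair $h$ separates $3$ from $4$, or $4$ from $5$.

Cut at $h$ into trees $A$ and $B$. Suppose that $q_A$ of the blocks that avoid $h$ belong entirely to $A$, that $q_B$ belong entirely to $B$, and that $q_0$ blocks remain. Give each leg of $A$ and $B$ outside these $q_A+q_B$ blocks its own interval. The chosen block contains two disjoint corners, and every other remaining block that avoids $h$ contains one. So there are at least $\max(2,q_0)\ge2\lceil q_0/3\rceil$ disjoint corners away from $h$. Now apply \eqref{blocks} inductively to $A$ and $B$. The terms with a fork rejoin at $h$ to give elements of $C$. The remaining term has defect at least $\lceil q_A/3\rceil+\lceil q_B/3\rceil+\lceil q_0/3\rceil$ by Lemma~\ref{corner}(a). This proves \eqref{blocks}.

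Now let $T$ be a tree of degree $d$ on the circle, with $15M<d\le k$. Cut the circle into $3M$ blocks and at least one interval $I$ with a single leg, all further intervals also having one leg. Let $c_I$ be the operator on $\A(\Sigma)$ that adds an isolated chord at the end of $I$ and subtracts the diagram with a chord joining the two ends of $I$. By Lemma~\ref{fork}, $c_I^{\,r}$ acts as $c^r$ on trees with one leg on $I$. On a Lie element $X$ we have $c_IX=\sum_a[X,t_{aa'}]$, where $a$ runs through the strands in $I$ and $a'$ is a new strand at the end of $I$. So $c_I$ preserves $F^M(\Sigma)$.

Apply $c_I^{\,k-d}$ to \eqref{blocks} and close up. Modulo $F_k^M$, this expresses $c^{k-d}T$ through elements $c^{k-d+1}T'$ with $T'$ of degree $d-1$. The lemma follows by descending induction on $d$.
\end{proof}

The \emph{arcs} of a diagram on the circle are the segments between consecutive legs. Given a linear order on the $d$ chords of a chord diagram, an arc is an \emph{ascent} if it runs from a chord to a strictly later chord, and a \emph{descent} otherwise. If there are $m$ descents, then cutting at them presents the diagram as a word in the $t_{ab}$ on $m$ strands. We call $d+1-m$ the defect of the order. The largest value is the \emph{defect} of the diagram. The least $m$ is the braid index of \cite{BT}.

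\begin{lemma}\label{rho}
There is a map $\rho$ from the nonempty forests of degree at most $18M$ on the circle to $\T_k/F_k^M$ with the following properties.
\begin{enumerate}
\item $\rho(T)=c^{k-\deg T}T$ for a tree $T$.
\item $\rho$ is unchanged by forking a leg.
\item $\rho$ respects AS and STU, and hence 4T.
\item $\rho$ vanishes on chord diagrams of defect at least $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction.} Let the leg $a$ directly precede the leg $b$. Fork $a$ $N$ times, always continuing with the first prong, which keeps the name $a$. Fork $b$ $N$ times, always continuing with the second prong, which keeps the name $b$. The skeleton now reads
\[ a\;a_N\cdots a_1\;b_1\cdots b_N\;b . \]
For $0\le i\le N$, let $Y_i$ denote this operation followed by rearranging $a_i\cdots a_1b_1\cdots b_i$ into $b_1a_i\,b_2a_{i-1}\cdots b_ia_1$. Then $Y_i$ arises from $Y_{i-1}$ by flipping the $i$ pairs $a_ib_1,\dots,a_1b_i$.

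Let $\epsilon_i$ be the operation $Y_{i-1}-Y_i$ with $N=i$. For larger $N$, the difference $Y_{i-1}-Y_i$ is $\epsilon_i$ followed by forks on $a$ and $b$. If $a$ and $b$ lie in different trees, then by STU the operation $\epsilon_i$ gives a sum of forests in which these two trees are joined.

Given a forest $G$, fork every leg once to obtain $G^+$. Each arc of $G$ now has its own pair of adjacent legs in $G^+$. The arcs are the edges of a connected graph whose vertices are the trees of $G$. Choose a spanning tree $U$ of this graph. For positive integers $\mathbf i=(i_u)_{u\in U}$, apply $\epsilon_{i_u}$ at every $u\in U$, and then fork legs of $G^+$ until the degree is $k$. The result $G_{\mathbf i}$ is a sum of trees, so the position of these last forks does not matter. Repeated use of \eqref{flip} shows that $G_{\mathbf i}\in F_k^{|\mathbf i|}$, where $|\mathbf i|=\sum(i_u-1)$. We define
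\[ \rho(G)=\sum_{|\mathbf i|<M}G_{\mathbf i}. \]
Here $G^+$ has degree at most $54M$, and the $\epsilon_{i_u}$ add at most $38M$. So at least $80M$ forks are spare. We shall need at most $72M$ of them.

\emph{Independence of $U$.} Put $N=2M$ and fix $u\in U$. Apply the operations on $U\setminus\{u\}$ to $G^+$, for all indices with $\sum(i-1)<M$. This gives a signed sum of forests $H$ with two trees each. Terms with $|\mathbf i|\ge M$ vanish, so we may let $i_u$ run from $1$ to $N$. The sum telescopes to
\begin{equation}\label{tele}
\rho(G)=\sum_H\pm\bigl(Y^u_0H-Y^u_NH\bigr),
\end{equation}
with spare forks at the same places in both terms.

Let $u'$ be another arc that completes $U\setminus\{u\}$ to a spanning tree. Using spare forks, we can prepare both $u$ and $u'$ with $N$ forks on each side. The two versions of \eqref{tele} then differ by $\sum\pm(Y_0^uY_N^{u'}H-Y_N^uY_0^{u'}H)$. The pattern $Y_N$ contains $2M$ disjoint corners. By Lemma~\ref{corner}(a), both terms are therefore congruent to $Y_N^uY_N^{u'}H$ modulo $F^M(S^1)$. Any two spanning trees are related by such exchanges.

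\emph{Properties 1--3.} Property 1 and AS are clear. The arcs that do not touch a given leg form a path through all other legs, so we can choose $U$ among them. Forks on that leg can then be moved elsewhere, which gives property 2.

Let $G=G_1-G_2$ be an STU relation, where $G_1$ and $G_2$ differ in the order of adjacent legs $x,y$ of different trees. As before, choose a common $U$ for $G_1$ and $G_2$ that touches neither $x$ nor $y$, and move the forks away from $x$ and $y$. Let $u$ lie on the path in $U$ between the trees of $x$ and $y$. Then $U\setminus\{u\}$ is a spanning tree for $G$. Subtract the formulas \eqref{tele} for $G_1$ and $G_2$. The terms with $Y_0$ give $\rho(G)$ by STU. The terms with $Y_N$ cancel modulo $F^M_k$ by Lemma~\ref{corner}(a).

\emph{Property 4.} Let $D$ have $d$ chords and an order with $m$ descents, where $d+1-m\ge M$. We build $U$ by merging clusters of chords, starting from single chords. If there are ascents between different clusters, choose one, $u$, from a cluster $A$ to a cluster $B$, such that no longer directed path of such ascents leads from $A$ to $B$. Otherwise let $u$ be any arc between two clusters $A$ and $B$. Add $u$ to $U$ and merge $A$ with $B$. The ascents between clusters always form an acyclic directed graph.

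Fix $\mathbf i$, and use spare forks to fork both legs at every arc outside $U$. Give each leg its own interval, and fuse the intervals at an arc when the clusters at its ends are merged. We claim that a cluster with $d'$ chords and $a'$ internal ascents, with its operations $\epsilon_{i_u}$ applied, lies in $F^{a'-d'+1}$.

This holds for single chords. At a merger, $\epsilon_{i_u}$ is the difference of two placements that differ only at $u$. If there are $j+1\ge1$ ascents from $A$ to $B$, then the $j$ ascents other than $u$ carry runs $AABB$, and Lemma~\ref{corner}(b) gives the claim. If there are none, we use Lemma~\ref{corner}(a) with $j=0$. In the end $D_{\mathbf i}$ has defect at least $(2d-m)-d+1\ge M$.
\end{proof}

For $0\le\delta\le M$, let $V_\delta$ be generated by the $\rho(D)$ such that, for some $\delta'$ with $\delta\le\delta'\le M$, the chord diagram $D$ has defect at least $\delta'$ and at most $15M+3\delta'$ chords. A tree expands into chord diagrams of defect at least $0$. So Lemmas~\ref{divide} and~\ref{rho} give
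\[ V_0=\T_k/F_k^M,\qquad V_M=0 . \]

Fix $\delta<M$, and write $D\equiv D'$ if $\rho(D)-\rho(D')\in V_{\delta+1}$. All diagrams below have at most $15M+3\delta+3$ chords, so those of defect greater than $\delta$ are $\equiv0$. Passing from $D$ to $D_y^\times$ raises the defect. By Lemmas~\ref{fork} and~\ref{rho} we therefore have
\begin{equation}\label{double}
D\equiv D_y^\parallel\quad\text{if $D$ has defect at least }\delta .
\end{equation}

\begin{lemma}\label{slide}
Let $D$ have at most $15M+3\delta+1$ chords and an order of defect at least $\delta$ in which the chord $x$ comes directly before the chord $y$. Suppose that on the circle one end of $x$ directly precedes one end of $y$, while the other end of $x$ does not directly precede the other end of $y$. Let $D'$ be obtained by moving the first end of $x$ to just after the other end of $y$. Then $D\equiv D'$.
\end{lemma}

\begin{proof}
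We display only the three sites involved:
\[ D=(x\,|\,xy\,|\,y),\qquad D'=(x\,|\,y\,|\,yx). \]
By hypothesis, any arc that leads directly from one site to another is a descent of $D$. Suppose that we modify the sites by adding $l$ chords, and that we order these together with $x,y$ in the position that $x,y$ had. If there are $l'$ descents inside the sites, then the defect is at least $\delta+l-l'$. In particular $D'$ has defect at least $\delta$.

By \eqref{double} and 4T,
\begin{align*}
D\equiv(xx'\,|\,x'xy\,|\,y)&=(xx'\,|\,x'y\,|\,yx)+(xx'\,|\,x'yx\,|\,y)-(xx'\,|\,x'y\,|\,xy),\\
D'\equiv(xx'\,|\,y\,|\,yx'x)&=(xx'\,|\,x'y\,|\,yx)+(xx'\,|\,y\,|\,x'yx)-(xx'\,|\,yx'\,|\,yx).
\end{align*}
The last terms have $l=1$ and $l'=0$, for the orders $x<x'<y$ and $y<x<x'$ respectively. So they are $\equiv0$.

The term $(xx'\,|\,x'yx\,|\,y)$ has $l=l'=1$ for the order $x'<y<x$. By \eqref{double} it is congruent to $(xx'\,|\,x'y'yx\,|\,yy')$. This has $l=2$ and $l'=1$ for the order $y<x<x'<y'$, and so it is $\equiv0$. The middle term of the second line is treated in the same way. The first terms of the two lines are equal.
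\end{proof}

\begin{proof}[Proof of Proposition~\ref{stable}]
We show that $V_\delta/V_{\delta+1}$ is cyclic for even $\delta$ and zero for odd $\delta$. Let $D$ have defect $\delta$ and at most $15M+3\delta$ chords, and take an order with the least number $m$ of descents. Every face contains a descent, so $f(D)\le m$.

\emph{The case $f(D)<m$.} Some face runs through distinct consecutive arcs $u_0,u_1,\dots,u_l$, where $l\ge1$ and both $u_0$ and $u_l$ are descents. For $i\ge1$, let $D_i$ be $D$ with an additional chord $x$ from $u_0$ to $u_i$. Then $D_1$ doubles a chord of $D$ in parallel, so $D\equiv D_1$.

For $1\le i<l$, let $y$ be the chord at the end of $u_i$, and put $x$ directly before $y$ in the order. The end of $x$ on $u_i$ creates no new descent, and the other end creates at most one. So this order of $D_i$ has defect at least $\delta$. Either Lemma~\ref{slide} gives $D_i\equiv D_{i+1}$, or we are in the excluded position, where $D_i=D_y^\times\equiv0$. Finally, $D_l$ has only $m$ descents when $x$ is put last, so $D_l\equiv0$. Hence $D\equiv0$.

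\emph{The case $f(D)=m$.} Now $D$ is a word in transpositions whose product is the $m$-cycle inverse to the cyclic shift. Comparing signs shows that $\delta$ is even. Every word with this product has $m$ faces, so its descents are exactly the $m$ cuts. Hence Lemma~\ref{slide} allows us to replace $t_{ab}t_{ac}$ by $t_{ac}t_{bc}$ for $b\ne c$, since the excluded position would be an ascent across a cut. Letters with disjoint indices commute. Thus all Hurwitz moves $(\tau,\tau')\mapsto(\tau',\tau'\tau\tau')$ preserve the class of $D$.

These moves act transitively on the words of a given length with this product. We recall the classical argument, which goes back to Clebsch and Hurwitz. Move the letters that involve $m$ to the end. If two consecutive such letters differ, one move reduces their number. So we reach a word ending in $(a\,m)^r$, in which no other letter involves $m$. Here $r$ is odd and $a$ is determined by the product. By induction we reach $\tau_2^{r_2}\cdots\tau_m^{r_m}$, with odd exponents and fixed transpositions $\tau_i$ that generate $S_m$. A pair $\tau\tau$ can be moved past any letter, either unchanged or conjugated by that letter. So all such pairs can be turned into $\tau_2\tau_2$ and moved to the front.

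Hence all diagrams in this case with the same number of chords are congruent. Doubling a chord in parallel adds one chord and one face, and it keeps us in this case. So by \eqref{double} the number of chords does not matter either.
\end{proof}

\section{Knots for which the Homfly condition does not suffice}

Morton and Short \cite{MS} improved the MFW bound by applying it to $2$-cables. The same idea limits the range of Theorem~\ref{main}.

\begin{theorem}\label{fail}
For every $n\ge3$ there is a knot that satisfies $H(n,e,2n)$ whenever $|e|<n$, but is not $2n$-equivalent to any closed $n$-braid.
\end{theorem}

\begin{proof}
Let $k=2n$. On the strands $0,\dots,k$ put $x_i=t_{0i}$ and
\begin{align*}
X_1&=[\cdots[[[x_1,x_k],x_2],x_3],\dots,x_{k-1}],\\
X_2&=[\cdots[[[x_1,x_k],x_{k-1}],x_2],\dots,x_{k-2}].
\end{align*}
For $\mu=N$, the map $N\Lambda$ is the weight system of $\mathfrak{gl}_N$ in its defining representation \cite{BN}. In both trees the legs $k,0,1$ are consecutive, and the legs $k$ and $1$ share a vertex. With dual bases $e_\alpha,e^\alpha$, these three legs contribute, up to a common sign,
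\[ \sum_\alpha e_\alpha\, q\,[p,e^\alpha]=\tr(qp)-\tr(q)\,p=\tr(qp), \]
because the label $q$ of leg $0$ is a commutator. So both trees evaluate like the same wheel with legs $2,\dots,k-1$, and $\Lambda(X_1)=\Lambda(X_2)$.

Let $\lambda$ be the coefficient of $\mu^k$ in $\Lambda$. It is $1$ on chord diagrams without crossings and $0$ on the others. Let $\psi$ sum over all lifts of the legs to the double cover of the circle. A lift is determined by the sheet of leg $0$ and the set $S$ of the other legs that follow leg $0$ within one turn. Its value under $\lambda$ is $(-1)^{k-1}$ times the coefficient of the word that lists first $S$ and then its complement in increasing order. The increasing word occurs in neither $X_i$. So $\lambda(\psi X_i)$ is $-2$ times the signed number of words in $X_i$ that consist of two increasing runs. Recording only the indices, these words are:
\begin{itemize}
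\item in $X_1$, the word $1\,k\,2\cdots$ with sign $+$, the word $k\,1\,2\cdots$ with sign $-$, and the $k-2$ words $i\,k\,1\cdots$ with sign $+$;
\item in $X_2$, the word $(k-1)\,k\,1\cdots$ with sign $+$, and the $k-3$ words $i\,(k-1)\,k\,1\cdots$ with sign $-$.
\end{itemize}
Hence $\lambda(\psi(X_1-X_2))=-2(2k-6)\ne0$.

Choose $\xi\in\gamma_kPB_{k+1}$ belonging to $X_1-X_2$, and let $K$ be the closure of $\xi\sigma_k^{-1}\cdots\sigma_1^{-1}$. By \eqref{lead}, $K$ satisfies the same conditions $H(n,e,k)$ as the unknot, namely those with $|e|<n$.

Suppose that $K$ is $k$-equivalent to a closed $n$-braid with exponent sum $e$. Then $|e|<n$, so the unknot is also such a closed braid. The $(2,2e+1)$-cable of any such knot is a closed $2n$-braid with exponent sum $4e+1$. Let $V$ assign to a knot the coefficient of $\mu^kz^k$ in $\Gamma_{2e-n+1}$ of this cable. This invariant has order at most $k$, and its weight system on $\T_k$ is $\lambda\circ\psi$ \cite{BN,KSA}. It vanishes on all closed $n$-braids with exponent sum $e$, and so it vanishes on $K$ and on the unknot. This contradicts \eqref{change}.
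\end{proof}

\begin{remark}\rm
For $n\ge3$, the largest order up to which Theorem~\ref{main} remains true lies between $\lfloor n+n/400\rfloor$ and $2n-1$. We have not tried to optimize the constant $400$. Our method spends several forks on every chord, so reaching $2n-1$ would need a different argument.
\end{remark}

\end{document}
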